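# Scheduling simultaneous multicasts one bit at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haeupler, Hershkowitz and Wajc proved that simultaneous multicasts with congestion $C$ and dilation $D$ in an $n$-node network can be scheduled in $O(C+D+\log^2 n)$ rounds. Their proof is a reduction to the Leighton–Maggs–Rao packet routing theorem. We give a direct proof, about one page long, that uses only Hoeffding's inequality and the Lovász Local Lemma. The Leighton–Maggs–Rao bound follows as a special case. Changing one sequence of parameters improves the additive term to $O(\log n\,(\log\log n)^3)$. We also give a short proof of the accompanying lower bounds.

## 1. Introduction

### The problem

Let $G$ be a simple undirected graph with $n$ vertices. A *simultaneous multicast instance* is a finite family of rooted trees in $G$. Each tree has its own packet, which starts at the root and must reach all the leaves using only edges of that tree. Vertices may store and copy packets, but each edge carries at most one packet per round. The *congestion* $C$ is the largest number of trees containing one edge. The *dilation* $D$ is the largest depth of a tree. A leaf is a vertex without children, and $\log$ means $\log_2$.

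A *hop* is a pair consisting of a tree and one of its edges. Its *parent* is the hop directly above it in the same tree, if there is one. Only the first arrival of a packet at a vertex matters. So a *schedule* is an assignment of a positive integer round to every hop such that

- every hop is later than its parent, and
- hops on the same edge of $G$ get different rounds.

The *length* of the schedule is the last round used.

### Previous results

Every schedule has length at least $\max(C,D)$. When all the trees are paths, Leighton, Maggs and Rao [LMR] proved that length $O(C+D)$ is achievable. Rothvoß [R] gave the simplest proof of their theorem that I know.

For trees, the main theorem of Haeupler, Hershkowitz and Wajc [HHW, Theorem 1.2] gives length $O(C+D+\log^2 n)$. They also show that length $CD/2$ can be necessary, and hence that an additive term $\Omega(\log n)$ is unavoidable [HHW, Theorems 1.1 and 1.3]. They leave open the problem of tightening the additive term. I know of no later improvement or simplification of these results.

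Their upper bound takes a heavy path decomposition of each tree and cuts the paths into short pieces. It then distributes the pieces among time frames, using random delays, a Chernoff bound and a union bound. Finally it applies the theorem of [LMR] in every frame. A complete proof therefore consists of this reduction together with the multiscale local lemma argument of [LMR] or [R].

### What is new

**Theorem 1.** *An instance with congestion $C$ and dilation $D$, in which every tree has at most $N$ leaves, has a schedule of length*

*(a) $O(C+D+\log^2 N)$;*

*(b) $O\big(C+D+\log N\,(\log\log N)^3\big)$, for $N\ge4$.*

*The implied constants are absolute.*

Part (a) with $N=n$ is the main theorem of [HHW]. With $N=1$ it is the $O(C+D)$ bound of [LMR]. Its proof, in Section 2, is a single induction. It uses no routing theorem, no path decomposition and no time frames. The whole proof is comparable in length to the reduction in [HHW] alone.

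Part (b) is new, and its additive term is optimal up to a factor $O((\log\log n)^3)$. It follows from the same proof with different parameters (Section 3). Section 4 reproves both lower bounds of [HHW] with a simpler construction.

### Sources of the ideas

Choosing random delays at many scales with the local lemma is due to [LMR]. From [R] I take the idea of making a hop's time depend on one variable per scale, and of fixing the scales from coarse to fine while controlling the expected load. Repeated halving with summable errors is a standard device; see, for example, [A]. The logarithm of subtree size is the potential behind heavy path decompositions [ST], which [HHW] use.

Two changes produce the simplification. First, each scale contributes a single *bit*. The possible times of a hop then form an interval, and the conditional expectations of [R] become counts. Second, the hops that share a bit form a *subtree*, which may be exponentially large, because the local lemma charges only for the logarithm of its size. Trees can therefore be handled directly.

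### Tools

We use two textbook facts.

**Hoeffding's inequality** [H]. For $m\ge1$ and $y\ge0$, the probability of more than $m/2+y$ heads in $m$ independent fair coin flips is at most $\exp(-2y^2/m)$.

**Local lemma** ([EL]; see [AS, Corollary 5.1.2]). Consider finitely many events, each determined by a nonempty subset of a family of independent random bits. Suppose each event has probability at most $p$ and shares a bit with at most $\Delta$ events, itself included. If $3p\Delta\le1$, then some outcome avoids all the events.

## 2. Proof of Theorem 1(a)

Each hop starts with a window of about $C$ possible times. We repeatedly halve all windows, so that the number of windows covering a given time on a given edge is roughly halved too. When the windows are single points, only a constant number of hops share any edge at any time.

### Parameters

Let $L=\log N$, $k=\lceil\log C\rceil$ and $a_j=2^{j/2}$. The positive numbers $a_j$ affect the final bound only through the two sums

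$$
S=\sum_{j\ge0}\sqrt{\frac{a_j+j+2}{2^j}},
\qquad
B=\sum_{j\ge0}2^j\left\lfloor\frac{L}{a_j}\right\rfloor .
$$

The first converges to an absolute constant. The $j$th term of the second is at most $2^{j/2}L$, and it vanishes unless $2^{j/2}\le L$. Hence $B\le4L^2$.

Fix an integer $K\ge16$ with $1+S\sqrt{K\ln K}\le K$. We construct a schedule of length at most

$$
K\,(2C+3D+B). \tag{1}
$$

### Step 1: blocks

For a hop $h$ entering a vertex $v$ of its tree, let $d(h)$ be the depth of $v$, and let $\ell(h)$ be the number of leaves in the subtree rooted at $v$. For $0\le j<k$, put

$$
b_j(h)=\left\lfloor\frac{d(h)}{4^j}\right\rfloor+\left\lfloor\frac{\log (N/\ell(h))}{a_j}\right\rfloor .
$$

Both terms are nonnegative, and neither decreases from parent to child. Join each hop to its parent if they have the same value of $b_j$. Call the resulting connected components *$j$-blocks*.

*A $j$-block has at most $4^j2^{a_j}$ hops.* Indeed, both terms of $b_j$ are constant on the block. By the first term, the block meets at most $4^j$ depths. By the second, each of its hops $h$ satisfies $\ell(h)>2^{-a_j}\ell(h_0)$, where $h_0$ is its top hop. Hops of equal depth have disjoint sets of leaves below them, so the block has at most $2^{a_j}$ hops at each depth.

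### Step 2: times

For each $j<k$ we will choose one bit for every $j$-block. Write $x_j(h)\in\{0,1\}$ for the bit of the $j$-block containing $h$, and give $h$ the time

$$
t(h)=d(h)+\sum_{j=0}^{k-1}2^j\big(b_j(h)+x_j(h)\big). \tag{2}
$$

*Whatever the bits are, every hop is later than its parent.* From parent to child, either $b_j$ stays the same, and then so does $x_j$, or $b_j$ grows by at least $1$. So $b_j+x_j$ never decreases, while $d$ increases.

Also, whatever the bits are,

$$
1\le t(h)\le D+\sum_{j\ge0}\frac{2^jD}{4^j}+B+2^k\le 2C+3D+B. \tag{3}
$$

### Step 3: choosing the bits

We fix the bits in the order $j=k-1,\dots,0$. Once the bits of all levels $j$ and above are fixed, (2) confines $t(h)$ to a window $W_j(h)$ of $2^j$ consecutive integers. The window $W_k(h)$ depends on no bits. The bit $x_j(h)$ selects the lower or upper half of $W_{j+1}(h)$ as $W_j(h)$. At the end, $W_0(h)=\{t(h)\}$.

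Put

$$
\delta_j=\sqrt{K\ln K\cdot\frac{a_j+j+2}{2^j}},
\qquad
\lambda_j=1+\sum_{i=j}^{k-1}\delta_i .
$$

By the choice of $K$, every $\lambda_j$ is at most $K$. We maintain the following invariant.

> $(I_j)$ For every edge $e$ and integer $\tau$, at most $\lambda_j2^j$ hops $h$ on $e$ have $\tau\in W_j(h)$.

The invariant $(I_k)$ holds because $C\le2^k$. Assume $(I_{j+1})$, and choose the bits of the $j$-blocks independently and uniformly.

Consider a pair $(e,\tau)$ for which the number $m$ of hops $h$ on $e$ with $\tau\in W_{j+1}(h)$ is positive. Then $m\le\lambda_{j+1}2^{j+1}\le K2^{j+1}$. These hops lie in different trees, hence in different blocks. So each keeps $\tau$ in its window independently with probability $1/2$. Call $(e,\tau)$ *bad* if more than $m/2+\delta_j2^j$ of them keep it. By Hoeffding's inequality, this has probability at most

$$
p=\exp\left(-\frac{2\,\delta_j^2\,4^j}{K2^{j+1}}\right)=K^{-(a_j+j+2)} .
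$$

Each bad event is determined by at most $K2^{j+1}$ bits. Each bit is used by at most $4^j2^{a_j}\cdot2^{j+1}$ bad events, one for each hop of its block and each time in that hop's window. So we may take $\Delta=4K\cdot16^j\,2^{a_j}$. Since $K\ge16$,

$$
3\Delta=12K\cdot16^j\,2^{a_j}\le K^{a_j+j+2}=1/p .
$$

By the local lemma, some choice of the bits makes no pair bad. This choice gives $(I_j)$, because

$$
m/2+\delta_j2^j\le(\lambda_{j+1}+\delta_j)2^j=\lambda_j2^j .
$$

Finally, $(I_0)$ says that at most $K$ hops on any edge have the same time $\tau$. Give these hops distinct rounds among $K(\tau-1)+1,\dots,K\tau$. Every hop is still later than its parent, so this is a schedule. By (3), its length is at most (1), which is $O(C+D+\log^2N)$. ∎

## 3. Proof of Theorem 1(b)

Section 2 proves the bound (1) for any positive numbers $a_j$ with $S<\infty$, and $K$ can be chosen from any upper bound on $S$. So it suffices to find $a_j$ with $S=O(1)$ and $B=O(L\log^3L)$.

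Let $J=\log L$, which is at least $1$ since $N\ge4$. Let $r$ be the least integer with $2^r\ge2LJ^2$, so that $r=O(J)$. Take

$$
a_j=\begin{cases}2^j/J^2 & \text{if } j<r,\\ 2L & \text{if } j\ge r.\end{cases}
$$

The terms of $B$ with $j\ge r$ vanish, and each of the others is at most $LJ^2$. Thus $B\le rLJ^2=O(LJ^3)$. Using $\sqrt{u+v}\le\sqrt u+\sqrt v$,

$$
S\le\sum_{j\ge0}\sqrt{\frac{j+2}{2^j}}+\frac rJ+\sum_{j\ge r}\sqrt{\frac{2L}{2^j}} .
$$

The first sum is an absolute constant, and $r/J=O(1)$. The last sum is geometric with ratio $2^{-1/2}$ and first term at most $1$. Hence $S=O(1)$. ∎

## 4. The lower bounds

**Theorem 2** ([HHW, Theorem 1.1]). *For all positive integers $C,D,n$ with $C2^{D+1}\le\log n$, there is an instance on $n$ vertices, with congestion $C$ and dilation $D$, in which every schedule has length at least $CD/2$.*

The idea is that of [HHW]: branch to guess which packets were late on two edges, and send those packets over a common edge. They build the instance from the roots down, by interleaving tuples of label sets and identifying vertices. We instead take two copies of a smaller instance and attach new leaves, in the manner of Zykov's construction of triangle-free graphs of large chromatic number [Z].

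*Proof.* We construct instances $M_0,M_1,\dots$, each with a set of *ports*. A port of $M_d$ is a pair $(v,P)$, where $P$ is a set of $C$ packets whose trees all contain $v$ at depth $d$.

The instance $M_0$ has one vertex, $C$ one-vertex trees and one port. To form $M_{d+1}$, take two disjoint copies of $M_d$. For every port $(u,P)$ of the first copy and every port $(v,Q)$ of the second, do the following.

- Create a new vertex $w$.
- Add the edge $uw$ to the trees of $P$, and the edge $vw$ to the trees of $Q$.
- Declare $(w,R)$ a port of $M_{d+1}$ for every $C$-element set $R\subseteq P\cup Q$.

Trees only acquire new leaves, so they remain trees. The graph is simple, every edge lies in exactly $C$ trees, and $M_d$ has dilation $d$.

*Length.* Let $q=\lfloor C/2\rfloor+1$, and say that a packet reaches its root in round $0$. We claim that in every schedule for $M_d$ there is a port $(v,P)$ none of whose packets reaches $v$ before round $dq$. This is clear for $d=0$.

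A schedule for $M_{d+1}$ restricts to a schedule for each copy of $M_d$. Take the ports $(u,P)$ and $(v,Q)$ given by induction, and let $w$ be the vertex created for them. The $C$ packets of $P$ cross $uw$ in distinct rounds after round $dq$. So the last $\lceil C/2\rceil$ of them reach $w$ in round $dq+q$ or later. The same holds for $Q$. Any $C$ of these late packets form the required port at $w$. Hence every schedule for $M_D$ has length at least $Dq>CD/2$.

*Size.* Let $s_d=4^{C(2^d-1)}$, so that $s_0=1$ and $s_{d+1}=4^Cs_d^2$. By induction, $M_d$ has at most $s_d$ ports and at most $s_d$ vertices, because

$$
\binom{2C}{C}s_d^2\le s_{d+1}
\qquad\text{and}\qquad
2s_d+s_d^2\le s_{d+1}.
$$

Since $s_D\le2^{C2^{D+1}}\le n$, adding unused vertices gives exactly $n$ vertices. ∎

**Corollary 3** ([HHW, Theorem 1.3]). *If, for some constant $\alpha>0$, every instance has a schedule of length at most $\alpha(C+D)+f(n)$, then $f(n)=\Omega(\log n)$.*

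*Proof.* For large $n$, apply Theorem 2 with $D=\lceil2\alpha\rceil+2$ and $C=\lfloor2^{-D-1}\log n\rfloor$. This gives $f(n)\ge CD/2-\alpha(C+D)\ge C-\alpha D=\Omega(\log n)$. ∎

## 5. Scope

We have proved Theorems 1.1–1.3 of [HHW] in full. We have not addressed the deterministic and distributed algorithms in their appendix, or the constant queue sizes that [LMR] and [R] also obtain for paths. Whether length $O(C+D+\log n)$ is always achievable remains open.
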